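\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\indic}{\mathbb{I}}

\title{An elementary proof of the critical scaling\\ for an anisotropic percolation system on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bond percolation on $\Z^2$ in which horizontal edges of length at most $N$ are open with probability $1/(2N)$, and vertical edges of length one with probability $\kappa N^{-2/5}$. Mountford, Vares and Xue \cite[\emph{Electron. J. Probab.} {\bf 25} (2020), no.~129]{mvx} proved that there are constants $C_1,C_2\in(0,\infty)$, independent of $N$, such that all clusters are finite when $\kappa<C_1$ and an infinite cluster exists when $\kappa>C_2$. Their argument goes through the convergence of the horizontal growth process to the solution of a stochastic PDE. We give a short proof, valid for every $N$, which uses no scaling limit and no branching random walk. Exploring a cluster inside a finite interval of one layer yields an exact martingale identity, and all the estimates we need follow by inserting four explicit test functions into it.
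\end{abstract}

\section{Introduction}
\label{intro}

This article concerns the following percolation model on $\Z^2$, with parameters $N\geq1$ and $\epsilon\in[0,1]$. For $x,y\in\Z$, write $x\sim y$ if $1\leq|x-y|\leq N$. The horizontal edges $\langle(x,i),(y,i)\rangle$, $x\sim y$, are open with probability
$$p=\frac1{2N},$$
and the vertical edges $\langle(x,i),(x,i+1)\rangle$ are open with probability $\epsilon$. The states of different edges are independent. We call $\Z\times\{i\}$ layer $i$, and we say that there is percolation if the open cluster of the origin is infinite with positive probability. The question is how large $\epsilon$ must be, in terms of $N$, for this to happen.

The model was introduced by Mountford, Vares and Xue \cite{mvx} as the independent counterpart of a layered Ising system, which has a Kac interaction at the mean field critical temperature within layers and a weak coupling between them. Fontes, Marchetti, Merola, Presutti and Vares \cite{layered} had asked how fast this coupling may vanish, as the range grows, without destroying the phase transition. For percolation, the answer found in \cite{mvx} is that the threshold has order $N^{-2/5}$.

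The proof in \cite{mvx}, which is the only one we know of, builds on work of Mueller and Tribe \cite{mueller} on the long range contact process and of Lalley \cite{lalley} on spatial epidemics. A horizontal cluster is grown generation by generation, as a critical branching random walk with \emph{attrition}: births on previously visited sites are suppressed. With space scaled by $N^{1+\alpha}$ and time by $N^{2\alpha}$, where $\alpha=1/5$, its density is shown to converge to the solution of a stochastic PDE. A Girsanov transformation and small time estimates for the limit then feed a block construction, which gives percolation for large $\kappa$. For small $\kappa$, the mean size of a horizontal cluster is bounded by a multiscale argument showing that attrition eventually kills the growth. Related epidemic methods are used for range-$R$ percolation by Frei and Perkins \cite{frei} and Hong \cite{hong}.

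Percolation depends on which sites are reached and not on when, so we dispense with generations. We explore the cluster $K$ of a set $S$ inside a finite interval of one layer, edge by edge, until the exploration ends. For any function $f$ this gives
$$-\sum_{x\in K}\Delta f(x)=\sum_{x\in S}f(x)+\text{martingale}-\text{attrition},$$
where $\Delta$ is the discrete Laplacian of range $N$. Apart from boundary terms, the attrition is controlled by the number of pairs of neighbours in $K$. A constant and a parabola, used as test functions, show that $K$ is small. A tent and a rounded tent show that $K$ spreads when $S$ is large enough. The latter estimate does not require $S$ to be evenly distributed, so the block construction only has to keep count of sites, and each block is a single interval of a single layer.

The general tools are borrowed. The exploration is the one of Martin-L\"of and Karp, which Nachmias and Peres \cite{np} combined with martingales to give a short analysis of the critical random graph. For constant $f$ the martingale is a variant of the fluctuation of Aizenman, Kesten and Newman \cite{akn}, and weighted versions appear in Hutchcroft \cite{hutchcroft}. The identity is a time-integrated relative of the martingale problems in \cite{mueller,mvx}. For the tent it is a discrete Tanaka formula, a tool also used in \cite{hong}. To pass from one interval to the plane we use, for small $\kappa$, the finite size criterion of Hammersley \cite{hammersley} in the form of Duminil-Copin and Tassion \cite{dct}; see Sanchis and Silva \cite{sanchis} for a related bound for weakly coupled layers. For large $\kappa$ we compare with oriented percolation, as in \cite{mvx}. What is new here is that the identity alone supplies the input for both steps. The result we prove is Theorem 1.1 of \cite{mvx}.

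\begin{theorem}
\label{thm:main}
There are constants $C_1,C_2\in(0,\infty)$ such that the following holds for every $N\geq1$ and every $\epsilon=\kappa N^{-2/5}\in[0,1]$. If $\kappa<C_1$ there is no percolation, and if $\kappa>C_2$ there is percolation.
\end{theorem}

\begin{remark}
(a) The exponent can be read off as follows. In an interval of length of order $rN$, a set of $m$ sites produces a cluster of about $mr^2$ sites, provided that fluctuations are small ($m\gg r^2$) and attrition is small ($mr^3\ll N$). The vertical edges return $m$ sites to the next layer once $\epsilon r^2$ is large. The two conditions on $m$ are compatible up to $r\approx N^{1/5}$, which is the scale $N^\alpha$ of \cite{mvx} and gives $\epsilon\approx N^{-2/5}$.

(b) Two classical results are quoted without proof: Burkholder's inequality for fourth moments, and the existence of an infinite path in independent oriented site percolation of density close to one. No result of \cite{mvx} is used. The scaling limits obtained there are of separate interest, and we do not reprove them.

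(c) Section \ref{sec:horizontal} establishes the identity. The two halves of the theorem are proved in Subsections \ref{sec:sub} and \ref{sec:sup}. The Laplacians of the test functions are computed in Appendix \ref{appendix}.
\end{remark}

\section{The horizontal process}
\label{sec:horizontal}

In this section we work in a single layer, which we identify with $\Z$. Fix an integer $r\geq1$ and put
$$L=rN,\qquad W=[-L,L)\cap\Z .$$
Given a nonempty set $S\subset W$, let $K\supset S$ be the set of sites joined to $S$ by an open path contained in $W$. For $f:\Z\to\R$ we write
$$\Delta f(x)=p\sum_{y\sim x}\bigl(f(y)-f(x)\bigr),\qquad \|f\|=\max_{x\in W}|f(x)|.$$
Throughout, $C$ is an absolute constant whose value may change from line to line.

\subsection{Martingale decomposition}

We explore $K$ as follows. At the start, the sites of $S$ are \emph{discovered}. As long as some discovered site has not had its turn, we give a turn to the leftmost such site $x$. In this turn we examine, from left to right, the edges from $x$ to its undiscovered neighbours $y\in W$, and $y$ becomes discovered if its edge is open. When the procedure stops, the discovered set is $K$, and every site of $K$ has had exactly one turn.

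Let $(x_1,y_1),\dots,(x_T,y_T)$ be the examined pairs, in order, and let $\eta_t$ be the indicator that $\langle x_t,y_t\rangle$ is open. All other ordered pairs $(x,y)$ with $x\in K$ and $y\sim x$ are called \emph{blocked}. Thus $(x,y)$ is blocked when $y\notin W$, or when $y$ is already discovered as the turn of $x$ begins. Define
\begin{gather*}
M(f)=\sum_{t=1}^T(\eta_t-p)f(y_t),\qquad V(f)=\sum_{t=1}^T(\eta_t-p)^2f(y_t)^2,\\
D(f)=p\sum_{(x,y)\text{ blocked}}f(y).
\end{gather*}
No edge is examined twice, each edge is chosen on the basis of the earlier outcomes, and $T$ is bounded. So $M(f)$ is the final value of a bounded martingale started at $0$, and $V(f)$ is the sum of its squared increments. In particular,
$$\E M(f)=0,\qquad \E M(f)^2=\E V(f).$$

\begin{lemma}
\label{lem:identity}
For every $f:\Z\to\R$,
\begin{equation}
\label{identity}
-\sum_{x\in K}\Delta f(x)=\sum_{x\in S}f(x)+M(f)-D(f).
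\end{equation}
Moreover,
\begin{equation}
\label{bracket}
\tfrac14\bigl(|K|-|S|\bigr)\leq V(1)\leq2|K|,\qquad \E M(f)^2\leq2\|f\|^2\,\E|K|.
\end{equation}
\end{lemma}

\begin{proof}
The open examined edges correspond bijectively to the sites of $K\setminus S$ that they discover. Hence
$$\sum_{y\in K\setminus S}f(y)=\sum_{t=1}^T\eta_tf(y_t)=M(f)+p\sum_{x\in K}\sum_{y\sim x}f(y)-D(f).$$
Since $2Np=1$, we have $p\sum_{y\sim x}f(y)=f(x)+\Delta f(x)$, and (\ref{identity}) follows.

Each of the $|K|-|S|$ open examined edges contributes $(1-p)^2\in[1/4,1]$ to $V(1)$. The closed ones contribute at most $2N|K|p^2\leq|K|$ in total. Together with $V(f)\leq\|f\|^2V(1)$, this gives (\ref{bracket}).
\end{proof}

\subsection{The attrition term}

Let $Q$ be the number of unordered pairs $\{x,y\}\subset K$ with $x\sim y$, whatever the state of the edge between them. Divide $W$ into $2r$ \emph{cells} of $N$ consecutive sites, and write $\ell_I=|K\cap I|$ for each cell $I$.

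\begin{lemma}
\label{lem:attrition}
The following bounds hold in every configuration.
\begin{enumerate}[label=(\alph*)]
\item $D(1)\geq Q/(2N)$.
\item If $f\leq0$ outside $W$, then $D(f)\leq\|f\|\,Q/N$.
\item $\sum_I\ell_I^2-|K|\leq2Q\leq3\sum_I\ell_I^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x\sim y$ both lie in $K$ and $x$ has its turn after $y$, then $(x,y)$ is blocked.

(b) A blocked pair $(x,y)$ with $y\in W$ has $y\in K$, so there are at most $2Q$ of these. The other blocked pairs have $f(y)\leq0$.

(c) Distinct sites of a cell are neighbours, so $2Q\geq\sum_I\ell_I(\ell_I-1)$. Conversely, neighbours lie in equal or adjacent cells, so $2Q\leq\sum\ell_I\ell_{I'}$, where the sum is over ordered pairs of equal or adjacent cells. Now use $\ell_I\ell_{I'}\leq(\ell_I^2+\ell_{I'}^2)/2$.
\end{proof}

\section{Existence of percolation}
\label{sec:existence}

Both halves of Theorem \ref{thm:main} use $r$ of order $N^{1/5}$, with a large prefactor in the first and a small one in the second.

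\subsection{The case $\kappa<C_1$}
\label{sec:sub}

In this subsection $S=\{0\}$. Let $\partial K$ be the set of pairs $(x,y)$ with $x\in K$, $y\notin W$ and $x\sim y$. The estimate we need is the following.

\begin{proposition}
\label{prop:sub}
There is an absolute constant $c_1$ such that, for all $N,r\geq1$,
$$\E|K|\leq c_1(rN)^{1/3},\qquad p\,\E|\partial K|\leq r^{-2}\,\E|K|.$$
\end{proposition}

We first deduce the absence of percolation from it.

\begin{corollary}
\label{cor:sub}
There is $C_1>0$ such that, for all $N$ and all $\kappa<C_1$, the open cluster of the origin in $\Z^2$ has expected size at most $N^{2/5}/C_1$. In particular, there is no percolation.
\end{corollary}

\begin{proof}
Fix $A\geq1$ with $c_1A^{-5/3}\leq1/4$, and put $r=\lceil AN^{1/5}\rceil$ and $C_1=1/(4A^2)$. Then $N\leq(r/A)^5$ and $r^2\leq N^{2/5}/C_1$. Hence $\E|K|\leq r^2/4$ and, for $\kappa<C_1$, $\epsilon\leq r^{-2}$. By Proposition \ref{prop:sub},
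$$\varphi:=2\epsilon\,\E|K|+p\,\E|\partial K|\leq3r^{-2}\,\E|K|\leq\tfrac34 .$$

We now run the argument of \cite{hammersley,dct}. Regard $K$ and $W$ as subsets of layer $0$, so that
$$\varphi=\sum_{\langle u,v\rangle:\ u\in W,\ v\in\Z^2\setminus W}\P(u\in K)\,\P(\langle u,v\rangle\text{ is open}).$$
Let $\chi_n<\infty$ be the expected number of vertices of $\Z^2$ joined to the origin by an open path of at most $n$ edges. Suppose such a path ends at $w\notin K$, and let $\langle u,v\rangle$ be the edge by which it leaves $K$ for the last time. Then $v\notin W$, by the definition of $K$, and the rest of the path avoids $K$. For fixed $U\subset W$, $u\in U$ and $v\notin W$, consider the events
\begin{itemize}
\item $K=U$;
\item $\langle u,v\rangle$ is open;
\item $v$ is joined to $w$ by an open path of at most $n$ edges that avoids $U$.
\end{itemize}
The first depends only on edges inside $W$ that touch $U$, and the third only on edges that do not touch $U$. The edge $\langle u,v\rangle$ is of neither kind, so the three events are independent. Summing over $w$, $\langle u,v\rangle$ and $U$, and using translation invariance, we obtain $\chi_n\leq\E|K|+\varphi\chi_n$. Thus $\chi_n\leq4\,\E|K|\leq r^2$, and we let $n\to\infty$.
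\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
Take $f=1$ in (\ref{identity}) and write $M=M(1)$. This gives $D(1)=1+M$, so $\E D(1)=1$. Since $D(1)\geq Q/(2N)\geq0$, it follows that
$$\E|M|\leq2,\qquad \E Q\leq2N.$$
As $K$ is connected, $|K|\leq1+Q$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:attrition} (c),
$$|K|^2\leq2r\sum_I\ell_I^2\leq2r(1+3Q),\qquad\text{so}\qquad \E|K|^2\leq14\,rN .$$
Burkholder's inequality \cite{burkholder} states that the fourth moment of a martingale started at $0$ is at most an absolute constant times the second moment of the sum of its squared increments. With (\ref{bracket}), it gives $\E M^4\leq C\,\E|K|^2\leq CrN$. By (\ref{bracket}) again and H\"older's inequality,
$$\tfrac14\bigl(\E|K|-1\bigr)\leq\E M^2\leq\bigl(\E|M|\bigr)^{2/3}\bigl(\E M^4\bigr)^{1/3}\leq C(rN)^{1/3}.$$
This proves the first bound.

For the second, take $f(x)=(x/N)^2$, for which $f(0)=0$ and $\Delta f\leq1$ (Lemma \ref{lem:test} (a)). Taking expectations in (\ref{identity}) gives $\E D(f)\leq\E|K|$. On the other hand, $f\geq0$ everywhere, $f\geq r^2$ outside $W$, and all pairs in $\partial K$ are blocked. So $D(f)\geq p\,r^2|\partial K|$.
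\end{proof}

\subsection{The case $\kappa>C_2$}
\label{sec:sup}

We now start the exploration from many sites. The first step is an upper bound for the two quantities that control $M(f)$ and $D(f)$.

\begin{lemma}
\label{lem:moments}
If $|S|=m\geq r^2$, then $\E|K|\leq48\,mr^2$ and $\E Q\leq Cm^2r^3$.
\end{lemma}

\begin{proof}
Let $I$ be a cell with midpoint $a$, and take the tent $f(x)=3r-|x-a|/N$. Within distance $N$ of $W$ we have $0\leq f\leq3r$, so $D(f)\geq0$. Also $-\Delta f\geq\frac18\indic_I$ (Lemma \ref{lem:test} (b)). Therefore (\ref{identity}) gives
\begin{equation}
\label{tent}
0\leq\ell_I/8\leq3rm+M(f).
\end{equation}
Taking expectations and summing over the $2r$ cells, we get $\E|K|\leq48\,mr^2$. Then (\ref{bracket}) yields $\E M(f)^2\leq Cmr^4\leq Cm^2r^2$. Squaring (\ref{tent}) now gives $\E\ell_I^2\leq Cm^2r^2$, and the bound on $\E Q$ follows from Lemma \ref{lem:attrition} (c).
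\end{proof}

Next we show that $K$ has many sites in each of the intervals
$$J_+=[L/4,\,3L/4],\qquad J_-=[-3L/4,\,-L/4].$$

\begin{proposition}
\label{prop:spread}
There is an absolute constant $c_2$ with the following property. If $r\geq12$, $S\subset[-3L/4,3L/4]$ and $|S|=m\geq r^2$, then for either sign
$$\P\left(|K\cap J_\pm|<\frac{mr^2}{144}\right)\leq c_2\left(\frac{r^2}m+\frac{mr^3}N\right).$$
\end{proposition}

\begin{proof}
Let $f=f_\pm$ be the rounded tent of Lemma \ref{lem:test} (c). It satisfies $-\Delta f\leq\indic_{J_\pm}$ and $\|f\|\leq r^2$, it is at least $r^2/48$ on $S$, and it is nonpositive outside $W$. By (\ref{identity}) and Lemma \ref{lem:attrition} (b),
$$|K\cap J_\pm|\geq\frac{mr^2}{48}+M(f)-\frac{r^2Q}N .$$
The right side is at least $mr^2/144$ unless $|M(f)|>mr^2/144$ or $Q>mN/144$. By (\ref{bracket}) and Lemma \ref{lem:moments}, $\E M(f)^2\leq Cmr^6$ and $\E Q\leq Cm^2r^3$. The inequalities of Chebyshev and Markov bound the probabilities of these two events by $Cr^2/m$ and $Cmr^3/N$ respectively.
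\end{proof}

We turn to the block construction. Let
$$\mathcal L=\{(j,i)\in\Z^2:\ i\geq0,\ i+j\text{ even}\},$$
with oriented edges from $(j,i)$ to $(j\pm1,i+1)$. There is $q<1$ such that, if the sites of $\mathcal L$ are open independently with probability $q$, then with positive probability an infinite oriented path of open sites starts at $(0,0)$ \cite[Section 10]{durrett}.

Fix an integer $B\geq(4c_2+4)/(1-q)$ and set
$$C_2=1152\,B^{4/5},\qquad\rho=(N/B^2)^{1/5},\qquad r=\lfloor\rho\rfloor,\qquad m=Br^2 .$$
Assume from now on that $\kappa>C_2$. Then $1\geq\epsilon>1152/\rho^2$, which forces $r\geq12$ and $\rho\leq2r$. Consequently,
\begin{equation}
\label{parameters}
\frac{r^2}m=\frac1B,\qquad\frac{mr^3}N\leq\frac1B,\qquad\epsilon\geq\frac{288}{r^2}.
\end{equation}
To $(j,i)\in\mathcal L$ we associate the block $R_{j,i}=(jL+W)\times\{i\}$. These blocks are disjoint, and are arranged like the bricks of a wall.

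\begin{definition}
A \emph{seed} of $R_{j,i}$ is a set of $m$ vertices in $(jL+[-3L/4,3L/4])\times\{i\}$. A seed \emph{succeeds} if each of the two sets $(jL+J_\pm)\times\{i\}$ contains at least $m$ vertices that are joined to the seed by an open path in $R_{j,i}$ and whose upward vertical edge is open.
\end{definition}

Seeds exist, since $m\leq N$ by (\ref{parameters}). Success depends only on the horizontal edges inside $R_{j,i}$ and the vertical edges going up from it, and these edge sets are disjoint for different blocks. Note also that
$$jL+J_\pm\subset(j\pm1)L+[-3L/4,3L/4].$$
So a successful seed \emph{offers} a seed to each of $R_{j\pm1,i+1}$, namely the upper neighbours of the leftmost $m$ vertices in the definition.

\begin{lemma}
\label{lem:step}
Every fixed seed succeeds with probability at least $q$.
\end{lemma}

\begin{proof}
By translation we may take $(j,i)=(0,0)$, and we let $S$ be the seed. Fix a sign. By Proposition \ref{prop:spread} and (\ref{parameters}), $|K\cap J_\pm|\geq mr^2/144$ with probability at least $1-2c_2/B$. Given such a $K$, the number of open edges going up from $K\cap J_\pm$ is binomial with mean $\mu\geq\epsilon mr^2/144\geq2m$. By Chebyshev's inequality, it is less than $m$ with probability at most $4/\mu\leq2/B$. Adding over both signs, the probability of failure is at most $(4c_2+4)/B\leq1-q$.
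\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $\kappa<C_1$ is Corollary \ref{cor:sub}. For $\kappa>C_2$, give $R_{0,0}$ a fixed seed $S_0$ and proceed upwards, layer by layer. A block that is offered a seed takes it, preferring the offer from the left if there are two. By induction, every vertex of every seed taken is joined to $S_0$ by an open path.

Declare $(j,i)\in\mathcal L$ closed if $R_{j,i}$ has a seed and this seed fails, and open otherwise. The seeds in layer $i$ are determined by the edge sets of the blocks in lower layers. Conditionally on those edges, the sites $(j,i)$ of row $i$ are therefore open independently, each with probability at least $q$ by Lemma \ref{lem:step}. Coupling row by row, the open sites dominate independent site percolation of density $q$. So with positive probability there is an infinite oriented open path from $(0,0)$.

By induction along this path, each of its blocks has a seed, and this seed succeeds. The finite set $S_0$ is then joined to infinitely many vertices. Hence some vertex of $S_0$ has an infinite cluster with positive probability, and by translation invariance so does the origin.
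\end{proof}

\appendix
\section{Estimates for the test functions}
\label{appendix}

Recall that $L=rN$. All three computations use the formula
$$\Delta f(x)=\frac1{2N}\sum_{k=1}^N\bigl(f(x+k)+f(x-k)-2f(x)\bigr).$$

\begin{lemma}
\label{lem:test}
Let $N,r\geq1$.
\begin{enumerate}[label=(\alph*)]
\item If $f(x)=(x/N)^2$, then $\Delta f\leq1$.
\item If $I$ is a cell with midpoint $a$ and $f(x)=3r-|x-a|/N$, then $-\Delta f\geq\frac18\indic_I$.
\item If $r\geq12$, there are functions $f_+$ and $f_-$ with $-\Delta f_\pm\leq\indic_{J_\pm}$ and $\|f_\pm\|\leq r^2$, such that $f_\pm\geq r^2/48$ on $[-3L/4,3L/4]$ and $f_\pm\leq0$ outside $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $\Delta f=N^{-3}\sum_{k=1}^Nk^2\leq1$.

(b) Since $|z+k|+|z-k|-2|z|=2(k-|z|)^+$, we have
$$-\Delta f(x)=N^{-2}\sum_{k=1}^N\bigl(k-|x-a|\bigr)^+\geq0 .$$
For $x\in I$ we have $|x-a|\leq N/2$, so the sum is at least $\int_0^N(t-N/2)^+\,dt=N^2/8$.

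(c) Put $f_\pm(x)=r^2g(\pm x/L)$, where
$$g(t)=\begin{cases}
(1+t)/12,& t\leq1/3,\\
(1+t)/12-(t-1/3)^2/2,& 1/3\leq t\leq2/3,\\
(1-t)/4,& t\geq2/3.
\end{cases}$$
The function $g$ is concave and has a $1$-Lipschitz derivative. It takes values in $[0,1]$ on $[-1,1]$ and is nonpositive outside $(-1,1)$. On $[-3/4,3/4]$ it is at least $\min\{g(-3/4),g(3/4)\}=1/48$.

It remains to bound the Laplacian, and by reflection it suffices to treat $f_+$. If $x\notin J_+$, then $f_+$ is affine on $[x-N,x+N]$ because $N\leq L/12$, so $\Delta f_+(x)=0$. For every $x$ and $1\leq k\leq N$,
$$2f_+(x)-f_+(x+k)-f_+(x-k)\leq r^2(k/L)^2\leq1,$$
so $-\Delta f_+(x)\leq1/2$.
\end{proof}

\end{document}
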